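\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vspan}{\operatorname{span}}

\begin{document}

\title{Rigidity of highly connected graphs in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every graph whose edge-connectivity exceeds a fixed polynomial in $d$ is shown to have an infinitesimally rigid placement in every $d$-dimensional normed space with finitely many linear isometries. For grid-like frameworks, where the unit ball is a cube, edge-connectivity $O(d\log^8 d)$ suffices, and this is optimal up to the logarithmic factor. For these frameworks the conjectured sparsity criterion for independence is also shown to hold asymptotically when the maximum degree is subexponential in $d$.
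\end{abstract}

\maketitle

\section{Introduction}

This article concerns bar-joint frameworks whose bar lengths are measured by an arbitrary norm, and the problem of recognising from the graph alone that a rigid placement exists. If a $d$-dimensional normed space has finitely many linear isometries then its trivial infinitesimal motions are translations, and a rigid graph must contain $d$ edge-disjoint spanning trees. In the plane this condition is also sufficient \cite{dew-planes,kitson,kit-pow}, and Kitson and Schulze \cite{kit-sch} obtained counterparts for reflection frameworks when the unit ball is a quadrilateral. In higher dimensions sufficient conditions have been found for special graphs in smooth $\ell_q$ spaces \cite{dkn} and for certain cylindrical norms \cite{dew-kit}. The results below apply to graphs of any size and in every dimension.

Following \cite{kit-sch}, we call a framework \emph{grid-like} if its bars are measured in the maximum norm of $\ell_\infty^d$. Each bar is then coloured by the coordinate which determines its length, and rigidity means that all $d$ colour classes are connected. The sparsity conjecture of Kitson and Power \cite{kit-pow}, in the form recorded for this norm by Clinch and Kitson \cite{cli-kit}, predicts that $d$ edge-disjoint spanning trees always suffice. The difficulty is that rigidity is not a generic property here. A placement has to be constructed, and only some edge colourings arise from placements. Large complete graphs are known to be rigid \cite{dew-unique}, but to our knowledge no bound on the connectivity, or on the number of edge-disjoint spanning trees, was known to force rigidity even in $\ell_\infty^3$.

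Three results are proved. The first, in Section \ref{Sect:general}, is that edge-connectivity $30d^6\ln d$ forces rigidity in \emph{every} $d$-dimensional normed space with finitely many linear isometries (Theorem \ref{thm:general}). No smoothness or strict convexity is assumed, and the bound does not depend on the norm. In every other normed space no amount of edge-connectivity is enough.

The second result, in Section \ref{Sect:rigid}, lowers the bound to $O(d\log^8d)$ for grid-like frameworks (Theorem \ref{thm:grid}). Thus the sparsity conjecture for $\ell_\infty^d$ holds for all graphs up to a polylogarithmic factor in the number of trees. The proof combines an explicit family of placements with a rounding procedure for tree packings.

The third result, in Section \ref{Sect:indep}, concerns the equivalent form of the conjecture, which says that a union of $d$ forests is independent in $\ell_\infty^d$. This is proved for $(1-o(1))d$ forests, provided that the maximum degree is $e^{o(d)}$ (Theorem \ref{thm:indep}). The exact conjecture is not settled. Example \ref{ex:ck} shows, however, that the stronger statement asked about in \cite[Sect.~6]{cli-kit}, that every decomposition into $d$ spanning trees arises from a placement, is false for each $d\geq3$.

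The first two results are analogues of Vill\'anyi's theorem \cite{vil}, conjectured by Lov\'asz and Yemini \cite{lov-yem}, that $d(d+1)$-connected graphs are rigid in Euclidean $d$-space. That proof takes place in the generic rigidity matroid, which is not available for a general norm. We show instead that a graph of large minimum degree contains a rigid subgraph, and then contract.

\section{Rigid graphs in normed spaces}
\label{Sect:general}

Graphs are finite and simple unless they are called multigraphs. We write $[d]=\{1,\ldots,d\}$, and $\log$ denotes the logarithm to base $2$. In this section $X=(\bR^d,\|\cdot\|)$ is a normed space with $d\geq2$, and $\Isom(X)$ is its group of linear isometries. Linear functionals are identified with vectors by means of the dot product.

\subsection{Support functionals and rigid bodies}

Let $\Sm$ be the set of points at which the norm is differentiable, and let $\varphi_x\in X^*$ be the derivative at $x\in\Sm$. The complement of $\Sm$ is a null set and $x\mapsto\varphi_x$ is continuous on $\Sm$ \cite[Theorem 25.5]{rock}. Also, $\varphi_{tx}=\varphi_x$ for $t>0$.

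A placement $p\in X^V$ of a graph $G=(V,E)$ is \emph{well-positioned} if $p_v-p_w\in\Sm$ for each $vw\in E$. The \emph{infinitesimal flexes} of $(G,p)$ then form the kernel of the \emph{rigidity operator},
\[
X^V\to\bR^E,\qquad u\mapsto\big(\varphi_{p_v-p_w}(u_v-u_w)\big)_{vw\in E}.
\]
A flex is \emph{trivial} if it is induced by a rigid motion of $X$. The graph $G$ is \emph{rigid} in $X$ if it has a well-positioned placement with only trivial flexes, and \emph{independent} in $X$ if it has a well-positioned placement with surjective rigidity operator.

Until Theorem \ref{thm:general} we assume that $\Isom(X)$ is finite. The trivial flexes are then the constant vectors \cite{kit-pow}. By continuity, the rank of the rigidity operator does not drop under a small well-positioned perturbation. Since almost every placement is well-positioned, a graph with a rigid spanning subgraph is rigid. A set of vertices which induces a rigid subgraph will be called a \emph{body}. Single vertices are bodies.

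\begin{lemma}\label{lem:span}
Let $z$ be a scalar multiple, possibly zero, of an extreme point of the unit ball. If $Z\subseteq\Sm$ contains almost every point of a neighbourhood of $z$, then $\{\varphi_x:x\in Z\}$ spans $X^*$.
\end{lemma}

\begin{proof}
Otherwise the derivative of the norm in some direction $y\neq0$ vanishes almost everywhere near $z$. The norm is Lipschitz, so $\|z\pm ty\|=\|z\|$ for all small $t$. This contradicts the choice of $z$.
\end{proof}

The next lemma is the usual substitution of rigid subgraphs for vertices (compare \cite{dkn,kit-pow}).

\begin{lemma}\label{lem:subst}
Let $P_1,\ldots,P_t$ be disjoint bodies in $G$ and let $H$ be a rigid graph on $[t]$. If $G$ has an edge between $P_i$ and $P_j$ for each $ij\in E(H)$, then $P_1\cup\cdots\cup P_t$ is a body.
\end{lemma}

\begin{proof}
Select one such edge for each $ij\in E(H)$. Let $q$ and $p^i$ be rigid placements of $H$ and $P_i$, and place $v\in P_i$ at $q_i+\epsilon p^i_v$. After a small perturbation of $q$ the selected edges are well-positioned. A flex is constant on each $P_i$. If $\epsilon$ is small then these constants satisfy a linear system close to that of $(H,q)$, and so they are equal.
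\end{proof}

\begin{lemma}\label{lem:two}
If two disjoint bodies $P$ and $P'$ are joined by at least $d^2$ edges, then $P\cup P'$ is a body.
\end{lemma}

\begin{proof}
The joining edges contain a forest $v_1w_1,\ldots,v_dw_d$, where $v_l\in P$ and $w_l\in P'$. The linear map $p\mapsto(t_1,\ldots,t_d)$, $t_l=p_{v_l}-p_{w_l}$, is therefore onto $X^d$. There is a non-empty open set of placements, almost all of which are rigid on both $P$ and $P'$, and $P$ may be translated by any $x\in X$. So if $P\cup P'$ is not a body, there is a non-empty open set $T\subseteq X^d$ such that
\[
\det(\varphi_{x+t_1},\ldots,\varphi_{x+t_d})=0\quad\text{for almost all }(x,t)\in X\times T.
\]
Let $h$ be the convolution of the norm with a smooth probability density supported near $0$. Then $h$ is smooth and convex, and $h-\|\cdot\|$ is bounded. Convolving in each $t_l$ and using multilinearity gives
\[
\det\big(\nabla h(x+t_1),\ldots,\nabla h(x+t_d)\big)=0
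\]
for all $x$ and all $t$ in a smaller open set. Fix such a $t$ and put $H_l(x)=\nabla^2h(x+t_l)$. Differentiating once in each $t_l$ gives $\det(H_1y_1,\ldots,H_dy_d)=0$ for all $y_1,\ldots,y_d$. Hence, for every $x$, the coefficient of $\lambda_1\cdots\lambda_d$ in $\det\big(\sum_l\lambda_lH_l(x)\big)$ is zero.

We now compute the total mixed Monge--Amp\`ere mass in the standard way (compare \cite{pas-rul}). Let $\lambda_1,\ldots,\lambda_d>0$ have sum $\lambda$, let $f=\sum_l\lambda_lh(\cdot+t_l)$, and let $B^*$ be the dual unit ball. Since $f$ is convex and $f-\lambda\|\cdot\|$ is bounded, the image of $\nabla f$ lies in $\lambda B^*$ and contains its interior. The fibres of $\nabla f$ are convex, so a regular value has at most one preimage. By Sard's theorem and a change of variables,
\[
\int_X\det\Big(\sum_l\lambda_lH_l(x)\Big)\,dx=(\lambda_1+\cdots+\lambda_d)^d\vol(B^*).
\]
A coefficient of a polynomial of degree $d$ is a fixed linear combination of its values at finitely many positive points. We may therefore compare coefficients of $\lambda_1\cdots\lambda_d$, and this gives $0=d!\vol(B^*)$, which is absurd.
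\end{proof}

\subsection{Locating sets}

\begin{definition}
A finite set $Q\subset X$ \emph{locates} a point $x$ if $x-q\in\Sm$ for all $q\in Q$ and the functionals $\varphi_{x-q}$ span $X^*$. A vector $u\in X^Q$ is \emph{admissible} if, for almost every located point $x$, there is a vector $w_u(x)$, necessarily unique, such that
\[
\varphi_{x-q}\big(w_u(x)-u_q\big)=0\quad\text{for all }q\in Q.
\]
\end{definition}

\begin{lemma}\label{lem:template}
There is a set $Q\subset X$ with $d\leq|Q|\leq2d^3$ for which every admissible vector is constant.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:span}, some set $Q_0$ of $d$ points locates $0$. By continuity there is an open ball $\Omega$ about $0$ such that $Q_0$ locates almost every point of $\Omega$ and $w_u$ is bounded on $\Omega$ for each $u\in X^{Q_0}$. Note that $w_u$ is measurable and depends linearly on $u$. For $q\in\Omega$, let $W_q$ be the subspace of those $u\in X^{Q_0}$ for which some $y\in X$ satisfies
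\begin{equation}\label{eq:ext}
\varphi_{x-q}\big(w_u(x)-y\big)=0\quad\text{for almost all }x\in\Omega.
\end{equation}

We claim that if $u\in W_q$ for all $q\in\Omega$, then $w=w_u$ is almost everywhere constant on $\Omega$. The vector $y=y(q)$ in \eqref{eq:ext} satisfies
\[
\Big(\int_\Omega\varphi_{x-q}\varphi_{x-q}^{T}\,dx\Big)y(q)=\int_\Omega\varphi_{x-q}\varphi_{x-q}^{T}\,w(x)\,dx.
\]
Both integrals are continuous in $q$ and the first is positive definite by Lemma \ref{lem:span}, so $y(q)$ is continuous. By Fubini's theorem, for almost every $v$ we have $\varphi_v(w(q+v)-y(q))=0$ for almost all $q\in\Omega\cap(\Omega-v)$. Convolve in $q$ with a smooth probability density supported in the ball of radius $\epsilon$. We obtain smooth maps $w^\epsilon,y^\epsilon$ on the concentric open ball $\Omega_\epsilon$, whose radius is smaller by $\epsilon$, such that
\[
\varphi_v\big(w^\epsilon(q+v)-y^\epsilon(q)\big)=0\quad\text{whenever }q,\,q+v\in\Omega_\epsilon.
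\]
By continuity this holds for every $v\in\Sm$. Replace $v$ by $tv$ and let $t\to0^+$. As the functionals $\varphi_v$ span $X^*$, we get $y^\epsilon=w^\epsilon$. Dividing by $t$ before taking the limit now shows that the derivative $T=Dw^\epsilon(q)$ satisfies $\varphi_v(Tv)=0$ for all $v\in\Sm$. For almost every $v$ we have $e^{tT}v\in\Sm$ for almost all $t$, and then the locally Lipschitz function $t\mapsto\|e^{tT}v\|$ is constant. Thus $e^{tT}\in\Isom(X)$ for all $t$, which forces $T=0$. So each $w^\epsilon$ is constant, and the claim follows.

Since $\dim X^{Q_0}=d^2$, there is a set $Q_1\subset\Omega$ of at most $d^2$ points with $\bigcap_{q\in Q_1}W_q=\bigcap_{q\in\Omega}W_q$. Consequently, if $Q\supseteq Q_0\cup Q_1$ is finite and $u\in X^Q$ is admissible, then $w_u$ equals a constant $c(u)$ almost everywhere on $\Omega$. Call an open set \emph{tied} if $Q$ locates almost all of its points and $w_u=c(u)$ almost everywhere on it, for every admissible $u$. The ball $\Omega$ is tied, and a tied set remains tied when $Q$ is enlarged. If $q\in Q$ lies in a tied set then $u_q=c(u)$, by Lemma \ref{lem:span} with $z=0$.

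Suppose $x$ lies in a tied set $\Omega'$ and $z$ is a multiple of an extreme point of the unit ball. By Lemma \ref{lem:span}, there are $v_1,\ldots,v_d\in\Sm$ for which the $\varphi_{v_l}$ form a basis and the points $x+z-v_l$ lie in $\Omega'$. Add these $d$ points to $Q$. An admissible $u$ takes the value $c(u)$ on them, and they locate almost every point near $x+z$. So $x+z$ now lies in a tied set.

The extreme points span $X$, so each point of $Q_0$ is reached from $0$ in at most $d$ such steps. Starting from $Q=Q_0\cup Q_1$ and adding at most $d^3$ points, we arrange that every point of $Q$ lies in a tied set. Finally, $d+d^2+d^3\leq2d^3$.
\end{proof}

\subsection{Rigid subgraphs and edge-connectivity}

We use Rado's theorem in its defect form (see \cite{schrijver}). If $(L_a)_{a\in A}$ is a finite family of non-empty subsets of a finite dimensional vector space, then one vector may be chosen from each set so that the chosen vectors have rank
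\[
\min_{F\subseteq A}\Big(\dim\vspan\bigcup_{a\in F}L_a+|A\setminus F|\Big).
\]
Its role below is similar to that of matroid methods in the decomposition of hypergraphs by Frank, Kir\'aly and Kriesell \cite{fkk}.

\begin{proposition}\label{prop:general}
A graph of minimum degree at least $30d^4\ln d$ contains a body with at least two vertices.
\end{proposition}

\begin{proof}
Let $Q$ be as in Lemma \ref{lem:template} and let $\tau=1/(2d+2)$. Put each vertex into a set $B$ independently with probability $\tau$, and place each $b\in B$ at an independent uniformly random point $p_b\in Q$. Let $A$ be the set of vertices outside $B$ which have a neighbour at every point of $Q$. The minimum degree is at least $\tau^{-1}|Q|\ln(2|Q|)$, so each vertex lies in $A$ with probability at least $(1-\tau)/2>d\tau$. Fix an outcome with $|A|>d|B|$. For each $a\in A$ choose a set $N_a\subseteq B$ consisting of one neighbour at each point of $Q$.

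Let $B'\subseteq B$ be minimal such that $|B'|\geq2$ and the set $A'=\{a:N_a\subseteq B'\}$ has at least $d(|B'|-1)$ elements. For $a\in A'$, let $L_a$ consist of the functionals on $X^{B'}$ of the form
\[
u\mapsto\sum_{b\in N_a}\omega_b\,\varphi_{x-p_b}(u_b),
\]
where $Q$ locates $x$ and $\sum_{b\in N_a}\omega_b\varphi_{x-p_b}=0$. If all of these annihilate $u$, then the restriction of $u$ to $N_a$ is admissible. So their common kernel consists of the vectors which are constant on $N_a$.

Let $F\subseteq A'$ and suppose the hypergraph on $B'$ with hyperedges $N_a$, $a\in F$, has $t$ components. The span of $\bigcup_{a\in F}L_a$ has dimension $d(|B'|-t)$. If $t\geq2$ then minimality, applied to each component, gives $|F|\leq d(|B'|-t)$. In all cases, therefore, $|A'\setminus F|\geq d(t-1)$. By Rado's theorem we can choose one functional from each $L_a$ so that only the constant vectors are annihilated by all of them.

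Place each $a\in A'$ at the point $x$ which defines its chosen functional, and join it to $N_a$. A flex of the resulting framework is annihilated by the chosen functionals, and so it is constant on $B'$. Each $a\in A'$ is located by $N_a$, and so the flex is constant on $A'\cup B'$.
\end{proof}

\begin{theorem}[Highly connected graphs]\label{thm:general}
Let $X$ be a real normed space of dimension $d\geq2$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Isom(X)$ is finite.
\item Every graph with edge-connectivity at least $30d^6\ln d$ is rigid in $X$.
\item For some $k$, every $k$-edge-connected graph is rigid in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ Partition the vertices into as few bodies as possible, and suppose there are at least two. By Lemma \ref{lem:two}, fewer than $d^2$ edges join any two of them. The simple graph which records adjacency between the bodies thus has minimum degree at least $30d^4\ln d$. By Proposition \ref{prop:general} and Lemma \ref{lem:subst}, two or more of the bodies can be merged into one. This is a contradiction.

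$(ii)\Rightarrow(iii)$ This is immediate.

$(iii)\Rightarrow(i)$ Suppose the compact Lie group $\Isom(X)$ has dimension $g\geq1$. The trivial flexes of a framework form a space of dimension at most $d+g$ (see \cite{dew-equiv}). Take two large complete graphs with exactly one common vertex. In almost every placement each of them affinely spans $X$. Rotating them separately about the common vertex then shows that the flex space has dimension at least $d+2g$. Since the rank does not drop under small perturbations, this bound holds in every well-positioned placement. So this graph is not rigid.
\end{proof}

\section{Grid-like frameworks in higher dimensions}
\label{Sect:grid}

Now let $X=\ell_\infty^d$, where $d\geq1$. The $i$-th coordinate of a vector $x$ is written $x(i)$, and $\one=(1,\ldots,1)$.

\subsection{Placements with prescribed colours}

An edge $vw$ has \emph{colour} $i$ in a placement $p$ if the $i$-th coordinate of $p_v-p_w$ is strictly the largest in modulus (and non-zero). The placement is well-positioned when every edge has a colour. The $i$-th \emph{monochrome subgraph} consists of all the vertices and the edges of colour $i$. The rigidity operator is the direct sum of the incidence operators of these subgraphs. So a framework is rigid exactly when they are all connected, and independent exactly when they are all forests \cite{kit-pow}.

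When $d=2$, any decomposition of a graph into two spanning trees arises in this way \cite{cli-kit}. In higher dimensions the trees cannot be chosen in advance.

\begin{example}\label{ex:ck}
Let $d\geq3$. Take a graph $G_0$ which is decomposed into spanning trees $T_1,\ldots,T_d$ and has so many vertices that every $d$-colouring of their pairs contains a monochrome triangle. For each $i\in[d]$ and each ordered triple $(x,y,z)$ of distinct vertices of $G_0$, add a new vertex with $d$ neighbours in $G_0$, including $x,y,z$. Put one new edge in each tree, with the edge to $y$ in $T_i$.

Suppose the enlarged trees are the monochrome subgraphs of a placement $p$. After a perturbation, all pairs of vertices have a colour. Let $x,y,z\in V(G_0)$ form a triangle of colour $i$, with $p_x(i)<p_y(i)<p_z(i)$, and let $w$ be the corresponding new vertex. The convex cone $C=\{v:v(i)>|v(j)|\text{ for }j\neq i\}$ contains $p_y-p_x$, $p_z-p_y$ and one of $\pm(p_w-p_y)$. Hence it contains $p_w-p_x$ or $p_z-p_w$. So $w$ has two edges of colour $i$, which is a contradiction.
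\end{example}

The following form of duality for the assignment problem will be used to break ties.

\begin{lemma}\label{lem:assign}
Let $t_1,\ldots,t_m\in\bR^m$, and suppose the sums $\sum_lt_l(\pi(l))$, for permutations $\pi$ of $[m]$, are distinct. Then there exists $y\in\bR^m$ such that each $y+t_l$ has a unique largest coordinate, and these occur in $m$ different positions.
\end{lemma}

\begin{proof}
Relabel the vectors so that the identity gives the largest sum. In the complete digraph on $[m]$, give the arc $(l,i)$ length $t_l(l)-t_l(i)-\epsilon$. For small $\epsilon>0$ all cycles have positive length. Let $y(i)$ be the distance from $1$ to $i$. Then $y(i)+t_l(i)<y(l)+t_l(l)$ whenever $i\neq l$.
\end{proof}

\begin{lemma}\label{lem:replicate}
Let $P_1,\ldots,P_t$ be disjoint bodies of $G$ in $\ell_\infty^d$, let $1\leq m\leq d$, and let $H$ be a graph on $[t]$ which is rigid in $\ell_\infty^{\lceil d/m\rceil}$. If $G$ has at least $m$ edges between $P_i$ and $P_j$ for each $ij\in E(H)$, then $P_1\cup\cdots\cup P_t$ is a body.
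\end{lemma}

\begin{proof}
Partition $[d]$ into $\lceil d/m\rceil$ non-empty blocks $I_s$ of size at most $m$. Let $q$ be a rigid placement of $H$, and let $T_s$ be a spanning tree of colour $s$. Let $p$ be rigid on each $P_i$, with coordinates linearly independent over the rationals. For $v\in P_i$ and $k\in I_s$ put
\[
p'_v(k)=q_i(s)+\epsilon\big(y_i(k)+p_v(k)\big),
\]
where the vectors $y_i\in\bR^d$ are to be chosen. Each $P_i$ remains rigid.

Let $ij\in T_s$ with $q_i(s)>q_j(s)$. If $\epsilon$ is small, the colour of an edge $vw$ from $P_i$ to $P_j$ is the position in $I_s$ of the largest coordinate of $y_i-y_j+p_v-p_w$, when this is unique. Select $|I_s|$ such edges. By Lemma \ref{lem:assign}, some value of $(y_i-y_j)|_{I_s}$ gives them all the colours in $I_s$. Since $T_s$ is a tree, these values can be attained simultaneously. Every monochrome subgraph is then connected on $P_1\cup\cdots\cup P_t$.
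\end{proof}

Next let $U$ and $L$ be disjoint sets of vertices. Order them by assigning distinct real numbers $t_b$ to their elements, and place them in two small clusters,
\begin{equation}\label{eq:clusters}
p_b=\begin{cases}
-\epsilon t_b\,(1,2,\ldots,d)&\text{if }b\in U,\\
\one+\epsilon t_b\,(1,2,\ldots,d)&\text{if }b\in L.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:monotone}
Let $a$ be a further vertex with at least $d$ neighbours in each of $U$ and $L$. Prescribe one of the following.
\begin{enumerate}[label=(\roman*)]
\item A non-decreasing sequence of colours for the edges from $a$ to $U$.
\item A non-decreasing sequence of colours for the edges from $a$ to $L$.
\item A single colour $i$ for all edges from $a$ to $U$ and for the first edge from $a$ to $L$.
\end{enumerate}
For all sufficiently small $\epsilon>0$, the vertex $a$ can be placed so that these edges have the prescribed colours and $a$ is incident to an edge of every colour.
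\end{lemma}

\begin{proof}
Suppose $c$ is a non-decreasing map from a finite set of real numbers onto a set $J\subset\bR$. Then there are numbers $y_j$, $j\in J$, such that for each $t$ in the domain, $y_j+jt$ is maximised only at $j=c(t)$. Indeed, take a convex piecewise linear function with slopes $J$ and with breakpoints in the gaps where $c$ increases.

For $(i)$, let $J$ be the set of prescribed colours. Put $p_a(j)=1+\epsilon y_j$ for $j\in J$, and $p_a(j)=-\epsilon y_j$ otherwise. Then
\[
|p_a(j)-p_b(j)|=1+\epsilon(y_j+jt_b)
\]
if $b\in U$ and $j\in J$, or if $b\in L$ and $j\notin J$. All other coordinate differences are $O(\epsilon)$. Choose $y_j$, $j\in J$, to obtain the prescribed colours. If $J\neq[d]$, choose the remaining $y_j$ so that the edges to $L$ use every colour outside $J$. Case $(ii)$ is symmetric.

For $(iii)$, put $p_a(i)=2+\epsilon y_i$, and $p_a(j)=-\epsilon y_j$ for $j\neq i$. All edges to $U$ have colour $i$. For $b\in L$ the displayed formula holds when $j\neq i$, while $|p_a(i)-p_b(i)|=1+\epsilon(y_i-it_b)$. Choose the $y_j$ so that the edges to $L$ use all $d$ slopes. The smallest slope is $-i$, so the first of these edges has colour $i$.
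\end{proof}

\subsection{Rounding tree packings}

Let $M$ be a matroid on $E$ with rank function $r$. For $w\in\bR^E$ write $w(F)=\sum_{e\in F}w(e)$. The base polytope $B(M)$ is the convex hull of the indicator vectors of the bases. For $\kappa\geq0$, say that $w$ has \emph{strength} $\kappa$ if $w\geq w'$ for some $w'\in\kappa B(M)$. We use two classical descriptions due to Edmonds (see \cite{schrijver}). First, $w\in B(M)$ if and only if $w(E)=r(E)$ and $w(F)\leq r(F)$ for all $F\subseteq E$. Second, $w$ has strength $\kappa$ if and only if
\begin{equation}\label{eq:strength}
w(E\setminus F)\geq\kappa\big(r(E)-r(F)\big)\quad\text{for all }F\subseteq E.
\end{equation}
The strength of a set of edges in a connected multigraph refers to its indicator vector and the cycle matroid. A set of positive strength is connected and spanning. By \eqref{eq:strength}, the edge set of a $2\kappa$-edge-connected multigraph has strength $\kappa$.

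The proof of the next lemma combines the rounding argument of Beck and Fiala \cite{beck-fiala} with matroid refinement, as used by Linhares, Olver, Swamy and Zenklusen \cite{losz}.

\begin{lemma}\label{lem:round}
Let $\xi_1,\ldots,\xi_n$ be non-negative random vectors in $\bR^E$, each with finitely many outcomes, and suppose that $\xi_i(E)\leq\rho$ for every outcome. If $\sum_i\bE\xi_i$ has strength $\kappa>2\rho$, then an outcome of positive probability can be selected for each $\xi_i$ so that the sum has strength $\kappa-2\rho$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the case $E=\emptyset$ being trivial. After multiplying each coordinate by a constant in $[0,1]$, we may assume that $w=\sum_i\bE\xi_i$ lies in $\kappa B(M)$. The assignments of probabilities to the given outcomes for which this holds form a polytope, and we pass to an extreme point of it. Let $\Phi$ be the set of outcomes, of all the $\xi_i$, whose probability now lies strictly between $0$ and $1$. If $\Phi$ is empty we are done. Otherwise $\Phi$ involves $n'\leq|\Phi|/2$ of the random vectors.

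Call $F\subseteq E$ \emph{tight} if $w(F)=\kappa r(F)$. Take a maximal chain of tight sets $\emptyset=F_0\subset\cdots\subset F_s=E$, and put $E_j=F_j\setminus F_{j-1}$ and $M_j=(M|F_j)/F_{j-1}$. Then $w|_{E_j}\in\kappa B(M_j)$, and a union of bases of the $M_j$ is a base of $M$. Tight sets are closed under union and intersection, so by maximality each is a union of sets $E_j$. Hence a small change in $w$ which preserves every $w(E_j)$ stays in $\kappa B(M)$.

Let $s'$ be the number of sets $E_j$ on which some outcome in $\Phi$ is non-zero. If $|\Phi|>n'+s'$, then the probabilities in $\Phi$ can be perturbed in two opposite directions while preserving every $w(E_j)$ and every total probability. This is impossible at an extreme point. Thus $|\Phi|\leq2s'$, and so for some $j$ the outcomes in $\Phi$ have total weight at most $2\rho$ on $E_j$.

Whichever outcomes of positive probability are selected, the weight of any subset of $E_j$ therefore falls by at most $2\rho$. By \eqref{eq:strength}, the sum will have strength $\kappa-2\rho$ in $M_j$. Now make the selection by applying the induction hypothesis to $\bigoplus_{i\neq j}M_i$.
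\end{proof}

Lemma \ref{lem:monotone} allows the colours at a vertex to be chosen freely, provided they are monotone. The following lemma shows that this restriction costs only a polylogarithmic factor.

\begin{lemma}\label{lem:lists}
There is an absolute constant $C_0$ with the following property. Let $\Gamma$ be a set of edges of strength $C_0d\log^6(2d)$ in a connected multigraph, partitioned into ordered lists of length at most $d$. Then there is a colouring $\Gamma\to[d]$ which is non-decreasing along each list and whose colour classes are all connected and spanning.
\end{lemma}

\begin{proof}
Let $m\geq1$ be the largest integer with $m^{2m}\leq d$, and put
\[
\beta=\lceil d^{1/m}\rceil,\qquad b=\beta+m+1,\qquad \kappa_l=2(m+1)(m+1-l)\,b^{m+2-l}.
\]
We have $m=O(\log 2d)$ and $m^2\leq d^{1/m}<4(m+1)^2$. Hence $b=O(m^2)$ and $b^m\leq d\big(1+(m+2)/m^2\big)^m\leq e^3d$. So if $C_0$ is large then $\Gamma$ has strength $\kappa_0$.

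Number the positions in each list from $0$. Let $t_1(e),\ldots,t_m(e)\in\{0,\ldots,\beta-1\}$ be the base $\beta$ digits of the position of $e$, most significant first. A \emph{cell of level $l$} is a maximal set of edges in one list which agree in their first $l$ digits. For $l\leq0$ it is a whole list. A cell of level $l$ has at most $b^{m-l}$ edges.

For $l=0,\ldots,m$ we construct maps $g_l:\Gamma\to\bZ$ such that each of the sets
\[
\Gamma_{l,j}=\{e\in\Gamma:g_l(e)\leq j\leq g_l(e)+l\},\qquad0\leq j<b^l,
\]
has strength $\kappa_l$. Take $g_0=0$. Given $g_l$ with $l<m$, choose $s_C\in\{0,\ldots,b-1\}$ uniformly at random for each cell $C$ of level $l-1$, and put
\[
g_{l+1}(e)=b\,g_l(e)+t_{l+1}(e)-(b-1)+(l+2)s_C\qquad(e\in C).
\]
As $s_C$ varies, the integer intervals $[g_{l+1}(e),g_{l+1}(e)+l+1]$ cover all $j$ with $g_l(e)\leq\lfloor j/b\rfloor\leq g_l(e)+l$. So each edge of $\Gamma_{l,\lfloor j/b\rfloor}$ lies in $\Gamma_{l+1,j}$ with probability at least $1/b$.

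Apply Lemma \ref{lem:round} to the direct sum of $b^{l+1}$ copies of the cycle matroid, letting $\xi_C$ be the indicator vector of the pairs $(e,j)$ with $e\in C\cap\Gamma_{l+1,j}$. The expected sum has strength $\kappa_l/b$, and we may take $\rho=(m+1)b^{m+1-l}$. As $\kappa_l/b-2\rho=\kappa_{l+1}$, a suitable choice of the $s_C$ exists.

Finally, for each cell $C$ of level $m-1$, choose $s_C\in\{0,\ldots,m\}$ uniformly at random and put $c(e)=g_m(e)+s_C$ on $C$. Each edge of $\Gamma_{m,j}$ has $c(e)=j$ with probability $1/(m+1)$. By Lemma \ref{lem:round} with $\rho=b$, there is a choice for which each set $c^{-1}(j)$, $0\leq j<b^m$, has strength $2b^2-2b>0$.

We check that $c$ increases along each list. Suppose $e$ precedes $e'$ and their digits first differ at index $k$. Put $D_l=g_l(e')-g_l(e)$. The two edges share their cells up to level $k-1$, so $D_l=0$ for $l<k$, and $D_k\geq1$. If $k=m$ then they also share the final shift, and $c(e')>c(e)$. If $k<m$ then $D_{k+1}\geq b-(\beta-1)=m+2$. Moreover, if $D_l\geq m+2$ and $l<m$, then
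\[
D_{l+1}\geq b(m+2)-(\beta-1)-(m+1)(b-1)\geq m+2.
\]
Thus $D_m>m$, and again $c(e')>c(e)$. Since $b^m\geq d$, it suffices to colour $e$ with the element of $[d]$ nearest to $c(e)+1$.
\end{proof}

\subsection{Existence of rigid placements}
\label{Sect:rigid}

\begin{proposition}\label{prop:grid}
There is an absolute constant $C_1$ such that every graph of minimum degree at least $C_1d\log^7(2d)$ contains a body in $\ell_\infty^d$ with at least two vertices.
\end{proposition}

\begin{proof}
Put $\kappa=C_0d\log^6(2d)$, $K=10(\kappa+2d)$ and $\delta=32K(\log d+3)$. We may assume the minimum degree is at least $\delta$. Let $\tau=8d/\delta\leq1/8$. Independently, put each vertex into $U$ with probability $\tau$, into $L$ with probability $\tau$, and otherwise into neither. Let $B=U\cup L$, and let $A$ be the set of vertices outside $B$ with at least $2d$ neighbours in each of $U$ and $L$. By Chernoff's inequality, each vertex lies in $A$ with probability at least $\frac34(1-2e^{-2})>\frac12$. So some outcome has $|A|>|B|/(4\tau)$, that is,
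\begin{equation}\label{eq:many}
d|A|>K(\log d+3)|B|.
\end{equation}
For $a\in A$, let $N_a$ consist of $2d$ neighbours in $U$ and $2d$ neighbours in $L$. For $Y\subseteq B$ put
\[
A_Y=\{a\in A:|N_a\cap Y|>3d\},\qquad f(Y)=\sum_{a\in A_Y}\big(|N_a\cap Y|-3d\big).
\]

We claim there is a set $Y\subseteq B$ with $|Y|\geq2$ such that, for every partition of $Y$ into two non-empty parts, at least $K$ of the sets $N_a$, $a\in A_Y$, meet both parts. If not, every $Y$ with $|Y|\geq2$ has a partition $Y_1\cup Y_2$ with $1\leq|Y_1|\leq|Y_2|$ and
\[
f(Y)\leq f(Y_1)+f(Y_2)+K\min(d,|Y_1|).
\]
Split $B$ repeatedly in this way until only singletons remain; on these $f$ vanishes. At each split, charge $\min(1,d/|Y_1|)$ to every vertex of $Y_1$. The successive sets $Y_1$ which contain a given vertex at least halve in size, so its total charge is at most $(\log d+1)+2$. Thus $d|A|=f(B)\leq K(\log d+3)|B|$, contrary to \eqref{eq:many}. This proves the claim.

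From now on we retain only the edges from each $a\in A_Y$ to $N_a\cap Y$. Each such $a$ has between $d$ and $2d$ neighbours in each of $U\cap Y$ and $L\cap Y$. Order $Y$ and place it as in \eqref{eq:clusters}. Form an auxiliary tree on $N_a\cap Y$ from the increasing path through the neighbours in $U$, the increasing path through the neighbours in $L$, and a link joining the first vertices of these paths. Divide its edges into five lists of length at most $d$: the odd edges of each path, the even edges of each path, and the link.

By the claim, these trees together form a multigraph on $Y$ with edge-connectivity at least $K$, and its edge set has strength $K/2$. Let each $a$ choose one of its five lists uniformly at random. By Lemma \ref{lem:round}, there is a choice for which the union $\Gamma$ of the chosen lists has strength $K/10-2d=\kappa$. Colour $\Gamma$ using Lemma \ref{lem:lists}.

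We now place each $a\in A_Y$ so that, for every auxiliary edge $bb'$ in its chosen list, both $ab$ and $ab'$ have the colour of $bb'$. If the list is the link, use Lemma \ref{lem:monotone}$(iii)$. Otherwise the list is a matching in one of the paths. Its colouring then extends to a non-decreasing colouring of the vertices of that path, and we use Lemma \ref{lem:monotone}$(i)$ or $(ii)$. For small $\epsilon$, each monochrome subgraph connects $Y$ and has an edge at every $a\in A_Y$. After discarding any uncoloured edges we have a rigid framework on $Y\cup A_Y$.
\end{proof}

\begin{theorem}[Rigid grid-like graphs]\label{thm:grid}
There is an absolute constant $C$ such that, for every $d\geq1$, every graph with edge-connectivity at least $Cd\log^8(2d)$ is rigid in $\ell_\infty^d$. In particular, every graph with at least this many edge-disjoint spanning trees is rigid in $\ell_\infty^d$.
\end{theorem}

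\begin{proof}
Let $G$ be $k$-edge-connected and not rigid. Partition its vertices into as few bodies as possible, say $t\geq2$. At least $kt/2$ edges join different bodies. By Lemma \ref{lem:replicate} with $m=d$ and $H=K_2$, fewer than $d$ edges join any two bodies.

For each integer $j$ with $0\leq j\leq\log d$, let $H_j$ be the graph in which two bodies are adjacent when the number of edges between them lies in $[2^j,2^{j+1})$. Put $d_j=\lceil d/2^j\rceil$. By Lemma \ref{lem:replicate}, no subgraph of $H_j$ with at least two vertices is rigid in $\ell_\infty^{d_j}$. By Proposition \ref{prop:grid}, every non-empty subgraph of $H_j$ has a vertex of degree less than $C_1d_j\log^7(2d)$. So $H_j$ has at most $C_1d_j\log^7(2d)\,t$ edges. As $2^{j+1}d_j\leq4d$,
\[
\frac{kt}{2}\leq\sum_j2^{j+1}|E(H_j)|\leq4C_1d\log^8(2d)\,t.
\]
Any $C>8C_1$ therefore suffices.
\end{proof}

A rigid graph has at least $d(|V|-1)$ edges. So large $(2d-1)$-regular graphs of edge-connectivity $2d-1$ show that the bound cannot be lowered below $2d$.

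\subsection{Existence of independent placements}
\label{Sect:indep}

A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbours.

\begin{lemma}\label{lem:degenerate}
Let $(G,q)$ be well-positioned in $\ell_\infty^s$, and suppose that its $j$-th monochrome subgraph is $d_j$-degenerate, where $d_j\geq1$. Then $G$ is independent in $\ell_\infty^d$ for all $d\geq\sum_jd_j$.
\end{lemma}

\begin{proof}
Replace the $j$-th coordinate of $q_v$ by the vector $q_v(j)\one+\epsilon y_v\in\bR^{d_j}$, where the $y_v$ are chosen separately for each $j$. Set any remaining coordinates equal to zero. For small $\epsilon$, an edge $vw$ of colour $j$ with $q_v(j)>q_w(j)$ receives its new colour from the largest coordinate of $y_v-y_w$.

Choose the $y_v$ in a degeneracy order for colour $j$, keeping all their coordinates linearly independent over the rationals. Split the earlier neighbours $w$ of $v$ in this colour into $W^+$, where $q_v(j)>q_w(j)$, and $W^-$, where $q_v(j)<q_w(j)$. Take disjoint sets $I^\pm\subseteq[d_j]$ with $|I^\pm|=|W^\pm|$. Lemma \ref{lem:assign}, applied to the vectors $\mp y_w|_{I^\pm}$ for $w\in W^\pm$, provides vectors $y^\pm$. Let $y_v$ be a small perturbation of the vector which equals $\pm(R\one+y^\pm)$ on $I^\pm$ and zero elsewhere, with $R$ large. The edges from $v$ to $W^+\cup W^-$ then receive distinct colours. Thus each new monochrome subgraph is $1$-degenerate, and so is a forest.
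\end{proof}

A union of $\alpha$ forests is $2\alpha$-degenerate, so the case $s=1$ gives independence in dimension $2\alpha$. To remove the factor $2$ we place the vertices on a circle and colour chords by their direction, as in Walecki's decomposition of $K_{2d}$ into zigzag paths. Each colour class is then a long band which can be peeled from one end. A similar effect underlies spatial coupling in hashing \cite{walzer}.

\begin{theorem}[Independent grid-like graphs]\label{thm:indep}
Let $G$ be a union of $\alpha$ forests with maximum degree at most $\Delta$, where $\Delta\geq2$. Then $G$ is independent in $\ell_\infty^d$ whenever
\[
d\geq\alpha+28\,\alpha^{2/3}(\ln\Delta)^{1/3}.
\]
\end{theorem}

\begin{proof}
Put $\Lambda=6\ln\Delta$ and $\nu=(\alpha/\Lambda)^{1/3}$, so that $d\geq\alpha+15\alpha/\nu$. If $\alpha>\Delta$ or $\nu<3$, then $G$ is $d$-degenerate and Lemma \ref{lem:degenerate} applies with $s=1$. Otherwise let $K=\lfloor\nu\rfloor$ and $\eta=\pi/K$, and note that $3\leq K\leq\Delta$.

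Consider weights $\gamma_{vw}\in[0,1]$ on ordered pairs of adjacent vertices which satisfy $\gamma_{vw}+\gamma_{wv}=1$ and $\sum_w\gamma_{vw}\leq\alpha$. Such weights exist, since each forest can be oriented towards roots. Choose them to minimise $\sum(\gamma_{vw}-\frac12)^2$. The Lagrange multipliers for the vertex constraints provide real numbers $\psi_v$ such that $\gamma_{vw}$ is the point of $[0,1]$ nearest to $\frac12+\psi_v-\psi_w$.

Choose $\theta_v\in\bR/2\pi\bZ$ and $\sigma_v\in\{0,1\}$ uniformly and independently. Define a placement in $\ell_\infty^{K+1}$, which is almost surely well-positioned, by
\[
q_v(0)=4\eta\sigma_v,\qquad q_v(j)=\sin(\theta_v-j\eta)\quad(1\leq j\leq K).
\]
Let $\rho\in[0,\pi]$ be the angular distance between $\theta_v$ and $\theta_w$. For $j\geq1$,
\[
|q_v(j)-q_w(j)|=2\sin(\rho/2)\,\big|\cos\tfrac12(\theta_v+\theta_w-2j\eta)\big|.
\]
This is largest for the $j$ such that $\theta_v+\theta_w-2j\eta$ is congruent to some $\zeta\in(-\eta,\eta)$, and the largest value lies between $\rho/2$ and $\rho$.

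For each colour we now specify a vertex order. Let $Z_{v,j}$ be the number of edges of colour $j$ from $v$ to earlier vertices. We bound its mean conditionally on $(\theta_v,\sigma_v)$.

For colour $0$, use a fixed order in which each vertex has at most $2\alpha$ earlier neighbours in $G$. An edge $vw$ of colour $0$ has $\sigma_v\neq\sigma_w$ and $\rho<8\eta$, and this has probability at most $4/K$. So $Z_{v,0}$ has mean at most $\mu_0=8\alpha/K$.

For $j\geq1$, let $x_v\in(-\pi,\pi]$ represent $\theta_v-j\eta$, and order the vertices by increasing $|x_v|+2\eta\psi_v$. An edge $vw$ can have colour $j$ only if $x_v+x_w\equiv\zeta\in(-\eta,\eta)$. This has probability $1/K$, and $\zeta$ is then uniform. By symmetry assume $x_v\geq0$. There are two cases.

If $x_v\leq\pi-\eta$ then $|x_w|\geq x_v-\zeta$. So $w$ precedes $v$ only if $\zeta>2\eta(\psi_w-\psi_v)$, which has probability $\gamma_{vw}$.

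If $x_v>\pi-\eta$ then $|x_w|\geq x_v-|\zeta|$, so $w$ precedes $v$ with probability at most $2\gamma_{vw}$. In this case $\rho<3\eta$, so colour $j$ also requires the independent event $\sigma_v=\sigma_w$, which has probability $\frac12$.

In both cases $Z_{v,j}$ has mean at most $\sum_w\gamma_{vw}/K\leq\mu_j$, where $\mu_j=\alpha/K$. Given $(\theta_v,\sigma_v)$, each $Z_{v,j}$ is a sum of independent indicator variables. Since $3\Lambda\leq\mu_j$, Chernoff's inequality shows that $Z_{v,j}$ exceeds
\[
d_j=\big\lfloor\mu_j+\sqrt{3\mu_j\Lambda}\big\rfloor
\]
with probability at most $\Delta^{-6}$. The event that this happens at $v$ for some $j\in\{0,\ldots,K\}$ depends only on the choices at $v$ and its neighbours. It is therefore mutually independent of all but $\Delta^2$ of the other such events. As $e(K+1)\Delta^{-6}(\Delta^2+1)\leq1$, the Lov\'asz local lemma (see \cite{alon-spencer}) shows that with positive probability none of them occurs. The $j$-th monochrome subgraph is then $d_j$-degenerate for every $j$. Since $\frac34\nu\leq K\leq\nu$,
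\[
\sum_{j=0}^Kd_j\leq\alpha+\frac{8\alpha}{K}+\sqrt{3\alpha\Lambda K}+\sqrt{24\alpha\Lambda/K}\leq\alpha+\frac{15\alpha}{\nu}\leq d,
\]
and Lemma \ref{lem:degenerate} applies.
\end{proof}

\begin{corollary}[Nearly isostatic placements]
Let $G=(V,E)$ be an edge-disjoint union of $d$ spanning trees, with maximum degree $\Delta\geq2$. Then $G$ has a well-positioned placement in $\ell_\infty^d$ whose rigidity operator has rank at least
\[
\big(d-\lceil28\,d^{2/3}(\ln\Delta)^{1/3}\rceil\big)(|V|-1).
\]
\end{corollary}

\begin{proof}
We may assume the first factor is positive. Apply Theorem \ref{thm:indep} to the union of that many trees, and perturb the placement so that all edges of $G$ are well-positioned.
\end{proof}

\section{Further remarks}

It remains open whether $d$ edge-disjoint spanning trees force rigidity in $\ell_\infty^d$, even for $d=3$. By Example \ref{ex:ck}, a proof would have to choose the trees together with the placement. Natural intermediate problems are to remove the logarithmic factor from Theorem \ref{thm:grid} and the dependence on the maximum degree from Theorem \ref{thm:indep}.

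No attempt has been made to optimise the exponent in Theorem \ref{thm:general}, and we do not know whether a bound linear in $d$ holds for all norms with finitely many linear isometries. A related conjecture of Dewar, Kitson and Nixon \cite{dkn} is that $K_{2d}$ is rigid in every $d$-dimensional normed space.

When $\Isom(X)$ is infinite, edge-connectivity must be replaced by vertex-connectivity. Theorem \ref{thm:general} and Vill\'anyi's theorem treat the smallest and the largest possible isometry groups. Together they suggest that a single bound on the vertex-connectivity, depending only on $d$, forces rigidity in every $d$-dimensional normed space.

\end{document}
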